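\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\h}{\mathcal{H}}
\newcommand{\hb}{\overline{\mathcal{H}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\ent}{\mathsf{h}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\alg}{\rtimes_{\mathrm{alg}}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

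\begin{document}

\title[Spectral triples in every $K$-homology class]{Spectral triples in every $K$-homology class of a Ruelle algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every $K$-homology class of the Ruelle algebra of an irreducible Smale space is shown to contain a spectral triple whose heat exponent is the topological entropy $\ent$. It also contains a finitely summable spectral triple, twisted by the gauge action, of dimension $\ent/\log\lambda$, where $\lambda$ is the expansive constant. Both values are optimal, and in the mixing case the noncommutative integral is given by Bowen's measure.
\end{abstract}

\maketitle

\section{Introduction}

A spectral triple $(A,\h,D)$ carries two kinds of information. The absolute value of $D$ gives the algebra $A$ a dimension and an integral. The sign of $D$ gives a class in the $K$-homology of $A$, and with it an index theory. On a closed manifold the two go together: every $K$-homology class comes from an elliptic operator, and the eigenvalues of any such operator determine the dimension. In this paper we prove the corresponding statement for the Ruelle algebras of hyperbolic dynamics, with topological entropy in the role of dimension.

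A Smale space is a compact metric space $X$ with a homeomorphism $\varphi$ such that $X$ is locally the product of a set contracted by $\varphi$ and a set contracted by $\varphi^{-1}$, in each case by a factor $\lambda>1$. Basic sets of Axiom $A$ diffeomorphisms, shifts of finite type and solenoids are examples. Stable equivalence defines a $C^*$-algebra $S$ on which $\varphi$ acts, and the crossed product $R^s=S\rtimes\Z$ is the stable Ruelle algebra \cite{Put,PS}. For shifts of finite type it is a stabilized Cuntz--Krieger algebra. It acts on the space $\h$ of square summable functions on a countable set of heteroclinic points, and the generator of $\Z$ acts by the unitary $u$ induced by $\varphi$.

Whittaker \cite{Whi} introduced a diagonal operator $\omega$ on $\h$, which measures the time a point takes to approach a periodic orbit. He showed that $\omega$ gives a $\theta$-summable spectral triple on $R^s$, and that $\lambda^\omega$ gives a spectral triple on $S$ of dimension $\ent/\log\lambda$, where $\ent$ is the topological entropy. He asked whether the second triple extends to $R^s$. These triples see the dynamics but have no index theory, because their sign is $1$ modulo locally compact operators.

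Later work has concentrated on the index theory. Kaminker, Putnam and Whittaker \cite{KPW} proved that the $K$-homology of $R^s$ is the $K$-theory of the unstable Ruelle algebra. From this, Gerontogiannis \cite{Ger} represented every class by a finitely summable \emph{bounded} Fredholm module, and a $\theta$-summable Fredholm module for the duality class was found in \cite{GWZ}. Connes' lifting theorem \cite[IV.8]{ConBook} turns a finitely summable Fredholm module into a $\theta$-summable spectral triple, but the resulting spectrum has no dynamical meaning. Geometric unbounded cycles exhausting the odd $K$-homology are known for Cuntz--Krieger algebras \cite{GM,GGM}, and their heat asymptotics have recently been computed in \cite{GG}. There are also spectral triples associated with Wieler solenoids \cite{DGMW}. See \cite{DGL} for the general problem of representing all classes by summable unbounded cycles. To our knowledge, no construction has combined the entropy formula of \cite{Whi} with the full $K$-homology of a general Ruelle algebra.

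We show that the two can be combined, and that what $\omega$ lacks is a sign. Let $X$ be any infinite irreducible Smale space and fix any class in $K^0(R^s)$ or $K^1(R^s)$. On a finite sum of copies of $\h$ we construct a symmetry $F$ and a bounded perturbation $L$ of $\omega$ commuting with $F$, with the following properties.
\begin{enumerate}
\item The operator $D=FL$ gives a spectral triple on $R^s$ in the given class. Its commutators with a dense subalgebra of $S$ are compact, $\|[D,u]\|=1$, and the abscissa of convergence of its localized heat trace is exactly $\ent$ (Theorem \ref{theta}).
\item The operator $\D=F\lambda^L$ gives a spectral triple on $S$ and satisfies $\D u=\lambda^{-1}u\D$. It is a twisted spectral triple on $R^s$ in the sense of Connes and Moscovici \cite{CM}, the twist being the gauge action at imaginary time. It represents the given class and has dimension $\ent/\log\lambda$ (Theorem \ref{finite}).
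\item If $X$ is mixing, the residue of $\tr(y|\D|^{-p})$ at this dimension is a positive multiple of the weight defined by Bowen's measure (Theorem \ref{bowen}).
\end{enumerate}
The dense subalgebra is an explicit algebra of Lipschitz functions and is the same for all classes. The exponents in (1) and (2) cannot be lowered by any change of the representation, the dense subalgebra or the operator that respects the stated commutation relations (Theorem \ref{lower}). Thus, in each $K$-homology class, entropy is the minimum in a spectral variational principle. For the question in \cite{Whi} the outcome is as follows. An untwisted finitely summable extension is impossible, as Connes' tracial obstruction \cite{Con89} also shows. With the gauge twist, the dimension found in \cite{Whi} is attained in every class and is the least possible.

The construction has two main steps. The Fredholm modules of \cite{KPW,Ger} live on $\h\otimes\ell^2(\Z)$, where $\omega$ has infinite local multiplicity. We fold them onto finitely many copies of $\h$ by summing over the orbit of an unstable holonomy. We also need the sign $F$ to be compatible with $e^{s\omega}$ for $|s|$ up to $\ent$ and $\log\lambda$, and functional calculus alone gives this only for small $s$. We therefore show that every $K$-theory class of a crossed product by $\Z$ has a representative whose sign is analytic for the gauge action in an arbitrarily wide strip. This is a self-adjoint version of Bost's Oka principle \cite{Bos}, and its proof is in the spirit of Yu's localization algebras \cite{Yu}. Making a projection invariant by a bounded perturbation of the generator is a device of Connes \cite{Con81}. Exponentiating a spectral triple to obtain a twisted one appears in \cite{GMR}, and recovering KMS states from heat traces in \cite{GRU,GG}. The lower bound is a sharp form, for Smale spaces, of the obstructions of Connes \cite{Con89} and Voiculescu \cite{Voi}. Replacing $\varphi$ by $\varphi^{-1}$ gives all of the results for the unstable Ruelle algebra.

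\section{Smale Spaces}

We refer to \cite{Put,Rue} for the axioms and basic theory. Throughout, $(X,d,\varphi)$ is an infinite irreducible Smale space with constants $\ep_X>0$ and $\lambda>1$ and with topological entropy $\ent>0$. For nearby points, $[x,y]$ is the intersection of the local stable set $X^s(x,\ep_X)$ with the local unstable set $X^u(y,\ep_X)$. The maps $\varphi$ and $\varphi^{-1}$ contract local stable and local unstable sets, respectively, by $\lambda^{-1}$. We fix a small $c>0$ such that $d(\varphi^jx,\varphi^jy)\le c$ for all $j\in\Z$ implies $x=y$. The letter $C$ denotes constants that may change from line to line.

Fix two distinct periodic orbits $P$ and $Q$. The global stable set $X^s(P)$ and the global unstable set $X^u(Q)$ always carry the locally compact topologies generated by the local stable and unstable sets. On compact subsets these agree with the topology of $d$. The set $X^h=X^s(P)\cap X^u(Q)$ is countable, dense in $X$, and disjoint from $P\cup Q$.

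\begin{definition}
A \emph{stable holonomy} is a homeomorphism $h^s$ between relatively compact open subsets of $X^u(Q)$ such that, for some $j_0$, we have $\varphi^{j_0}h^s(x)\in X^s(\varphi^{j_0}x,\ep_X)$ for all $x$ in its domain. \emph{Unstable holonomies} $h^u$, between subsets of $X^s(P)$, are defined in the same way using $\varphi^{-1}$.
\end{definition}

For $j\ge j_0$ the point $\varphi^jh^s(x)$ lies in $X^s(\varphi^jx,C\lambda^{-j})$, and the symmetric statement holds for $h^u$.

We recall the function of \cite{Whi}. Let $B$ be the closure of $X^s(P,\ep)$ for a small $\ep$, so that $\varphi(B)$ lies in the interior of $B$. Choose $\omega_0:X^s(P)\to[0,1]$, Lipschitz on compact sets, equal to $0$ on $B$ and to $1$ off $\varphi^{-1}(B)$. On $X^s(P)\setminus P$ define
\[ \omega(x)=\sum_{n\ge0}\omega_0(\varphi^nx)-\sum_{n\ge1}(1-\omega_0)(\varphi^{-n}x), \]
and put $\omega=-\infty$ on $P$.

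\begin{lemma}\label{omega}
\begin{enumerate}
\item The map $\omega:X^s(P)\to[-\infty,\infty)$ is continuous and proper, and $\omega\circ\varphi=\omega-1$.
\item For compact $K\subset X^u(Q)$, the number $n_K(R)$ of points of $K\cap X^h$ with $\omega\le R$ is finite. It is zero for $R\ll0$, and $\limsup_{R\to\infty}R^{-1}\log n_K(R)\le\ent$.
\item If $h^s$ is a stable holonomy, then $|\omega(h^sx)-\omega(x)|\le C\lambda^{-\omega(x)}$ for all $x\in X^h$ in its domain.
\end{enumerate}
\end{lemma}

\begin{proof}
The sums are locally finite, and shifting the index gives $\omega\circ\varphi=\omega-1$. The first sum vanishes on $B$ and the second vanishes off $B$, so $\{\omega<0\}\subset B\subset\{\omega\le0\}$. This gives (1). Part (2) is in \cite[Section 4]{Whi}, where the growth rate is taken from \cite{Kil}.

For (3), the domain of $h^s$ has compact closure, so by (2) we may assume that $\omega(x)$ is large. Near the compact set $\{1\le\omega\le2\}$ the function $\omega$ is a finite sum of terms $\omega_0\circ\varphi^n$ with $n\ge0$. It is therefore Lipschitz on small local stable sets there. Apply this to $\varphi^nx$ and $\varphi^nh^s(x)$ with $n=\lfloor\omega(x)\rfloor-1$.
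\end{proof}

The next lemma provides horseshoes of almost full entropy. It is used only for the lower bounds.

\begin{lemma}\label{horseshoe}
Let $0<\eta<\ent$. There are $\ell\ge1$, $w\in X^u(Q)$, $r>0$ and stable holonomies $h^s_1,\dots,h^s_m$ defined on $O=X^u(w,r)$, with $m\ge2e^{\eta\ell}$, such that the sets $\varphi^{-\ell}h_i^s(O)$ are pairwise disjoint and contained in $X^u(w,r/4)$.
\end{lemma}

\begin{proof}
Choose $r<c$ so that $[x,y]$ is within $c/8$ of $x$ and $y$ whenever $d(x,y)<2r$. Choose $\delta$ so that it is within $r/8$ of both whenever $d(x,y)<2\delta$. Cover $X$ by finitely many $\delta$-balls with centres in $X^u(Q)$. The number of fixed points of $\varphi^\ell$ has exponential growth rate $\ent$ \cite[Chapter 7]{Rue}. So for arbitrarily large $\ell$ one of these balls, with centre $w$, contains at least $2e^{\eta\ell}$ of them.

For each such fixed point $z$, the point $\varphi^{-\ell}[w,z]$ is within $2\delta$ of $w$ if $\ell$ is large. Put $x_z=[\varphi^{-\ell}[w,z],w]$. Then $x_z\in X^u(w,r/8)$, $\varphi^\ell x_z\in X^s(w,r/4)$, and $d(\varphi^jx_z,\varphi^jz)\le r/4$ for $0\le j\le\ell$. The formula $h^s_z(y)=[y,\varphi^\ell x_z]$ defines a stable holonomy on $O$. Every point of $\varphi^{-\ell}h^s_z(O)$ lies in $X^u(x_z,\lambda^{-\ell}c/8)$, hence in $X^u(w,r/4)$ for large $\ell$. Its orbit stays within $c/8+r/4<c/2$ of the orbit of $z$ at times $0,\dots,\ell$. By expansiveness, different points $z$ give disjoint sets.
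\end{proof}

\section{$C^*$-algebras of Smale Spaces}

\subsection{The Stable and Unstable Algebras}

Let $\h=\ell^2(X^h)$, let $u\delta_x=\delta_{\varphi(x)}$, and write $\alpha(T)=uTu^*$. A stable holonomy $h^s$ with domain $O$ and a function $f\in C_c(O)$ define an operator
\[ a\delta_x=f(x)\delta_{h^s(x)}, \]
which is zero on $\delta_x$ for $x\notin O$. These operators span the convolution algebra $C_c(G^s)$ of the stable groupoid, whose closure is the stable algebra $S$. We call $a$ \emph{basic} if
\[ |f(x)-f(y)|\le C\bigl(d(x,y)+d(h^sx,h^sy)\bigr)\qquad(x,y\in O). \]
The adjoint of a basic operator is basic. The operators $\alpha^j(a)$, with $a$ basic and $j\in\Z$, generate a dense $\alpha$-invariant $*$-subalgebra $\cS$ of $S$. Unstable holonomies give $\cU\subset C_c(G^u)\subset U$ in the same way.

The Ruelle algebras are $R^s=S\rtimes_\alpha\Z$ and $R^u=U\rtimes_\alpha\Z$. They are simple \cite{PS}, so $R^s$ acts faithfully on $\h$. On the algebraic crossed products we put
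\[ \gamma_z(au^j)=e^{jz}au^j\qquad(z\in\C). \]
For imaginary $z$ this is the gauge action.

Estimates like the following one occur in \cite{KPW,Ger}. We need the rate $\lambda^{-n}$, so we include a proof.

\begin{lemma}\label{commute}
Let $a\in\cS$ and $b\in\cU$ be basic. Then $[a,\alpha^{-n}(b)]$ has finite rank, vanishes for $n\ll0$, and has norm at most $C\lambda^{-n}$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be given by $(h^s,f)$ and $(h^u,g)$, and put $k_n=\varphi^{-n}h^u\varphi^n$. Both products of $a$ and $\alpha^{-n}(b)$ factor through the span of those $\delta_x$ with $x$ in a fixed compact subset of $X^u(Q)$ and $\omega(x)\le n+C$. Lemma \ref{omega}(2) gives the first two claims, and we may now take $n$ large. There are $j_1$ and $j_2$ such that, wherever the maps are defined,
\begin{equation}\label{close}
d(\varphi^jh^sx,\varphi^jx)\le c/4\quad(j\ge j_1),\qquad d(\varphi^jk_nx,\varphi^jx)\le c/4\quad(j\le n-j_2).
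\end{equation}
Moreover $k_nx\in X^u(x,C\lambda^{-n})$ and $\varphi^nh^sx\in X^s(\varphi^nx,C\lambda^{-n})$.

Fix compact neighbourhoods $K$ and $K'$ of the supports of $f$ and $g$, inside the domains of $h^s$ and $h^u$. For large $n$, both products vanish on $\delta_x$ unless $x\in K$ and $\varphi^nx\in K'$. For such $x$ the points
\[ y=k_nx,\qquad z=h^sx,\qquad p_1=h^sy,\qquad p_2=k_nz \]
are defined. We claim that $p_1=p_2$. At times $j_1\le j\le n-j_2$, consecutive members of the list $p_1,y,x,z,p_2$ are within $c/4$ of each other, by \eqref{close}. By uniform continuity of $h^s$ near $K$, the point $p_1$ lies in an arbitrarily small local unstable set of $z$ once $n$ is large. So at times $j\le j_1$ both $p_1$ and $p_2$ are within $c/4$ of $z$. Symmetrically, at times $j\ge n-j_2$ both are within $c/4$ of $y$. Expansiveness proves the claim.

It follows that
\[ [a,\alpha^{-n}(b)]\delta_x=\bigl(f(y)g(\varphi^nx)-f(x)g(\varphi^nz)\bigr)\delta_{p_1}, \]
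and $x\mapsto p_1$ is injective. The distances $d(x,y)$, $d(z,p_1)$, $d(\varphi^nx,\varphi^nz)$ and $d(\varphi^ny,\varphi^np_1)$ are all at most $C\lambda^{-n}$. Since $a$ and $b$ are basic, so is the modulus of the coefficient.
\end{proof}

\subsection{Duality of the Ruelle Algebras}

Let $\hb=\ell^2(X^h\times\Z)=\bigoplus_{n\in\Z}\h$ and let $N\delta_{x,n}=n\delta_{x,n}$. Representations of $R^s$ and $R^u$ on $\hb$ are given by
\begin{align*}
\pi_s(a)&=\textstyle\bigoplus_na, & \pi_s(u)\delta_{x,n}&=\delta_{\varphi(x),n-1},\\
\pi_u(b)&=\textstyle\bigoplus_n\alpha^{-n}(b), & \pi_u(u)\delta_{x,n}&=\delta_{x,n+1}.
\end{align*}
Up to conjugation by $\bigoplus_nu^n$, these are the representations of \cite{KPW}. The unitary $\pi_s(u)$ commutes with $\pi_u(R^u)$, and $\pi_u(u)$ commutes with $\pi_s(R^s)$. By Lemma \ref{commute}, $\pi_s(R^s)$ and $\pi_u(R^u)$ commute modulo compact operators. Note also that $e^{zN}\pi_u(y)e^{-zN}=\pi_u(\gamma_z(y))$.

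We write $A^+$ for the unitization of $A$. A \emph{cycle of degree} $i\in\{0,1\}$ is an invertible self-adjoint element $b\in M_k((\cU\alg\Z)^+)$ whose scalar part $b_\infty$ is a symmetry, that is, a self-adjoint unitary. Invertibility is meant in $M_k((R^u)^+)$. For $i=1$ we also require that $\C^k$ is graded and $b$ is odd. A cycle has a class $[b]\in K_i(R^u)$. For $i=0$ this is $[(1+\sgn b)/2]-[(1+b_\infty)/2]$. For $i=1$ it is the class of the off-diagonal entry of $b$.

We use the duality theorem of \cite{KPW} in the following form. The computation of the slant product is in \cite[Section 4]{Ger}.

\begin{theorem}[\cite{KPW,Ger}]\label{duality}
Sending $[b]$ to the class of the Fredholm module $(\hb\otimes\C^k,\pi_s,\pi_u(\sgn b))$ gives an isomorphism $K_i(R^u)\to K^{i+1}(R^s)$.
\end{theorem}

\subsection{Cycles that are Analytic in a Wide Strip}

The next result holds, with the same proof, for any crossed product by $\Z$. The idea is to spread one power of $u$ over $m$ steps.

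\begin{proposition}\label{strip}
Let $s_0>0$. Every class in $K_i(R^u)$ is represented by a cycle $b$ such that the spectrum of $\gamma_s(b)$ is disjoint from the imaginary axis for all real $s$ with $|s|\le s_0$.
\end{proposition}

\begin{proof}
The classes with such a representative form a subgroup: use direct sums, together with $b\mapsto-b$ if $i=0$ and reversal of the grading if $i=1$. This subgroup contains the image of $K_i(U)$, since $\gamma$ fixes $U$. Consider the Pimsner--Voiculescu sequence \cite{PV}
\[ K_i(U)\longrightarrow K_i(R^u)\xrightarrow{\ \partial\ }K_{i+1}(U)\xrightarrow{1-\alpha_*^{-1}}K_{i+1}(U). \]
It suffices to find, for each $\alpha$-invariant $\xi\in K_{i+1}(U)$, a suitable $b$ with $\partial[b]=\pm\xi$. The spectral condition is open, so we may allow coefficients in $U$ and approximate them by elements of $\cU$ at the end.

If $i=0$, write $\xi=[x_0]$ with $x_0\in M_k(U^+)$ a unitary of scalar part $x_\infty=1$. If $i=1$, write $\xi=[x_0]-[x_\infty]$ with $x_0\in M_k(U^+)$ a projection of scalar part $x_\infty$. Since $\xi$ is invariant, after increasing $k$ we can extend $x_0$ to a continuous path $(x_t)_{t\in\R}$ of such elements, all of scalar part $x_\infty$, with $x_{t+1}=\alpha^{-1}(x_t)$. This path is uniformly continuous.

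We now recall the Bott elements. Let $Y$ be a unitary commuting with $x_\infty$, and let $Z$ be a unitary if $i=0$ and a projection if $i=1$. For $i=1$ put
\[ b(Z,Y)=\begin{pmatrix}0&v^*\\v&0\end{pmatrix},\qquad v=(ZY+1-Z)(x_\infty Y^*+1-x_\infty). \]
For $i=0$ put
\[ b(Z,Y)=2\begin{pmatrix}f_0(Z)&f_1(Z)+f_2(Z)Y\\f_1(Z)+Y^*f_2(Z)&1-f_0(Z)\end{pmatrix}-1. \]
Here $f_0,f_1,f_2$ are the real functions on the circle for which this matrix is the Bott projection of the two-torus \cite{Lor}. They satisfy $f_1f_2=0$, $f_1^2+f_2^2=f_0-f_0^2$ and $f_0(1)=1$. In both cases $b(Z,Y)$ is a symmetry when $Z$ and $Y$ commute. In any $C^*$-algebra, $\|b(Z,Y)^2-1\|$ is uniformly small when $\|[Z,Y]\|$ is small. Also $b(x_\infty,Y)$ is a scalar symmetry independent of $Y$.

For large $m$ take
\[ Z=\diag(x_0,x_{1/m},\dots,x_{(m-1)/m}),\qquad Y=ue_{0,m-1}+\sum_{j=0}^{m-2}e_{j+1,j}, \]
where the $e_{j,l}$ are the matrix units of $M_m$, and let $b=b(Z,Y)$. Then $b$ is a Laurent polynomial in $u$ with entries in $(R^u)^+$. We have $YZY^*=\diag(x_{-1/m},\dots,x_{(m-2)/m})$, so $\|b^2-1\|\to0$ as $m\to\infty$. The matrix $\Theta=\diag(e^{sj/m})_{0\le j<m}$ commutes with $Z$ and $x_\infty$, and
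\[ \Theta\gamma_s(Y^{\pm1})\Theta^{-1}=e^{\pm s/m}Y^{\pm1}. \]
Thus $\gamma_s(b)$ is similar to an element within $C/m$ of $b$, uniformly for $|s|\le s_0$. For large $m$ the square of this element is within $1/2$ of $1$, so it has no imaginary spectrum.

It remains to compute $\partial[b]$. Represent $U^+\rtimes\Z$ on the Hilbert module $\ell^2(\Z,U^+)$, with $a$ acting as $\diag(\alpha^{-n}(a))$ and $u$ as the forward shift. Then $\partial$ is the boundary map of the extension obtained by compressing to $\ell^2(\N,U^+)$. Identify $\ell^2(\N)\otimes\C^m$ with $\ell^2(\N)$ by $(n,j)\mapsto nm+j$. The compression of $Z$ becomes $\diag(x_{j/m})_{j\ge0}$, and that of $Y$ becomes the unilateral shift $T$.

The family $Z_t=\diag(x_{tj/m})_{j\ge0}$, $t\in[0,1]$, is a multiplier of $C([0,1],M_k(U^+))\otimes\mathcal K$. Its commutator with $T$ has norm at most $\sup\{\|x_r-x_{r'}\|:|r-r'|\le1/m\}$. So $b(Z_t,T)$ defines an invertible element of the corona algebra. Its boundary class lies in $K_{i+1}(C([0,1],U^+))$ and has the same value at both ends of the interval. At $t=1$ the value is $\partial[b]$. At $t=0$ it is the boundary of the Bott element of the commuting pair $(x_0,T)$, which is $\pm\xi$ by Bott periodicity.
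\end{proof}

\section{Spectral Triples on Smale Spaces}

\subsection{Spectral Triples}

\begin{definition}
Let $\cA$ be a dense $\alpha$-invariant $*$-subalgebra of $S$ and let $\Lambda\ge1$. A \emph{$\Lambda$-twisted spectral triple} on $\cA\alg\Z$ consists of a faithful nondegenerate representation of $R^s$ and a self-adjoint operator $D$ such that, for $a\in\cA$ and $j\in\Z$,
\begin{enumerate}
\item $au^j$ preserves $\dom D$ and $Dau^j-\Lambda^{-j}au^jD$ is bounded, and
\item $au^j(1+D^2)^{-1}$ is compact.
\end{enumerate}
For $\Lambda=1$ this is an ordinary spectral triple. In the even case there is also a grading for which $R^s$ is even and $D$ is odd. The triple \emph{represents} a $K$-homology class if $D(1+D^2)^{-1/2}$ defines a Fredholm module in that class.
\end{definition}

This is the definition of \cite{CM} for the twist $\gamma_{-\log\Lambda}$. The restriction to $S$ is always an ordinary spectral triple. As $R^s$ has no unit, traces must be localized, as they are in \cite{Whi}. The \emph{spectral dimension} and the \emph{heat exponent} are
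\begin{align*}
\dim(D)&=\inf\{p>0:\tr(a^*(1+D^2)^{-p/2}a)<\infty\text{ for all }a\in\cA\},\\
\beta(D)&=\inf\{t>0:\tr(a^*e^{-t|D|}a)<\infty\text{ for all }a\in\cA\}.
\end{align*}
A triple with finite heat exponent is $\theta$-summable.

\subsection{Entropy as a Lower Bound}

Given $\cA$, let $\cA_1$ be the smallest $*$-subalgebra of $S$ that contains $\cA$ and contains $\psi(a)$ whenever it contains $a=a^*$, for $\psi\in C_c^\infty(\R)$ with $\psi(0)=0$. It is $\alpha$-invariant. If the elements of $\cA$ preserve $\dom D$ and have bounded, or compact, commutators with $D$, then the same holds for $\cA_1$. This follows by Fourier inversion from $[D,e^{ira}]=i\int_0^re^{it a}[D,a]e^{i(r-t)a}dt$.

\begin{lemma}\label{branching}
Let $0<\eta<\ent$. There are $\ell\ge1$, a nonzero projection $q\in\cA_1\cap\cA S$, and finitely many elements $W_i\in q\,(\cA u^{-\ell})\,\cA_1$ such that
\[ \sum_iW_i^*W_i=q,\qquad\Bigl\|\sum_iW_iW_i^*\Bigr\|\le e^{-\eta\ell}. \]
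\end{lemma}

\begin{proof}
Use the notation of Lemma \ref{horseshoe}. Choose $g,g'\in C_c(O)$ with values in $[0,1]$, such that $g'=1$ on $X^u(w,r/4)$ and $gg'=g'$. Let $a_i\in S$ be given by $(h^s_i,g)$, and put $T_i=u^{-\ell}a_i$. Then $T_i^*T_j=\delta_{ij}g^2$ and $g'T_i=T_i$.

The stable algebra of a mixing Smale space has real rank zero \cite{DGY}. By Smale's decomposition theorem, $S$ is a finite direct sum of such algebras. So the hereditary subalgebra generated by $g'$ contains projections $q_0$ with $\|q_0g'-g'\|$ as small as we wish, and they satisfy $gq_0=q_0$. The elements $T_i'=m^{-1/2}T_iq_0$ satisfy
\[ \sum_iT_i'^*T'_i=q_0,\qquad\Bigl\|\sum_iT'_iT_i'^*\Bigr\|\le1/m, \]
and $q_0T_i'$ is as close to $T_i'$ as we wish.

Applying a smooth function that vanishes near $0$ to a self-adjoint element of $\cA$ close to $q_0$, we get a projection $q\in\cA_1\cap\cA S$ close to $q_0$. Choose $b_i\in\cA$ with $b_iu^{-\ell}$ close to $T_i'$, and put $T_i''=qb_iu^{-\ell}q$. Then $y=\sum T_i''^*T_i''$ lies in $q\cA_1q$ and is close to $q$. The elements $W_i=T_i''(y+1-q)^{-1/2}$ satisfy $\sum W_i^*W_i=q$. If the approximations are good enough, then also $\|\sum W_iW_i^*\|\le2/m\le e^{-\eta\ell}$.
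\end{proof}

\begin{theorem}\label{lower}
Let $D$ define a $\Lambda$-twisted spectral triple on $\cA\alg\Z$, for any dense $\alpha$-invariant $*$-subalgebra $\cA$ and in any representation.
\begin{enumerate}
\item If $\Lambda>1$, then $\dim(D)\ge\ent/\log\Lambda$. If $\Lambda=1$, then $\dim(D)=\infty$.
\item Suppose that $\Lambda=1$, that $[D,a]$ is compact for $a\in\cA$, and that $u^{\pm1}$ preserve $\dom D$ with $\|[D,u]\|\le1$. Then $\beta(D)\ge\ent$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $0<\eta<\ent$ and apply Lemma \ref{branching}. Choose a unit vector $\zeta\in\dom D$ with $q\zeta=\zeta$. For a word $\mu$ in the indices, let $W_\mu$ be the corresponding product of the $W_i$. Let $\rho_0$ be the projection onto $\zeta$ and let $\rho_{n+1}=\sum_iW_i\rho_nW_i^*$. Then
\[ \rho_n=q\rho_nq,\qquad\tr\rho_n=1,\qquad\|\rho_n\|\le e^{-\eta\ell n}. \]
Put $E_n=(\sum_{|\mu|=n}\|DW_\mu\zeta\|^2)^{1/2}$, and let $\Pi_R$ be the spectral projection of $D$ for $[-R,R]$. Chebyshev's inequality gives
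\begin{equation}\label{cheb}
1-E_n^2/R^2\le\tr(\rho_n\Pi_R)\le e^{-\eta\ell n}\tr(q\Pi_Rq).
\end{equation}
Since $q\in\cA S$, we have $\tr(qf(D)q)<\infty$ for any $f\ge0$ such that $\tr(a^*f(D)a)<\infty$ for all $a\in\cA$.

(1) The operators $DW_i-\Lambda^\ell W_iD$ are bounded and $\sum W_i^*W_i\le1$. Hence $E_{n+1}\le\Lambda^\ell E_n+C$. For every $\Lambda'>\Lambda$ it follows that $E_n\le C(\Lambda')^{\ell n}$. If $p>\dim(D)$, then $\tr(q\Pi_Rq)\le C'R^p$ for $R\ge1$. Taking $R=2C(\Lambda')^{\ell n}$ in \eqref{cheb} and letting $n\to\infty$ gives $p\log\Lambda'\ge\eta$. Now let $\Lambda'\to\Lambda$ and $\eta\to\ent$.

(2) Write $W_i=a_iu^{-\ell}$ with $a_i\in\cA_1$, so that $\sum a_i^*a_i\le1$. Then
\[ DW_i=W_iD+a_i[D,u^{-\ell}]+[D,a_i]u^{-\ell}. \]
Hence $E_{n+1}\le E_n+\ell+\tr(K\rho_n)^{1/2}$, where $K=\sum_iu^\ell[D,a_i]^*[D,a_i]u^{-\ell}$ is compact. Since $\|\rho_n\|\to0$ and $\tr\rho_n=1$, the last term tends to zero. So $E_n\le(\ell+o(1))n$. If $t>\beta(D)$, then $\tr(q\Pi_Rq)\le Ce^{tR}$. For $R=(1+\ep)\ell n$ the left side of \eqref{cheb} is eventually bounded below by a positive constant, and therefore $t(1+\ep)\ge\eta$. Let $\ep\to0$ and $\eta\to\ent$.
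\end{proof}

\subsection{A Sign in Every $K$-homology Class}

From now on, $\omega$ also denotes the diagonal operator $\omega\delta_x=\omega(x)\delta_x$ on $\h$, and we fix $s_0>\max\{\ent,\log\lambda\}$. Each of the spaces $\h$ and $\hb$ has a preferred basis, a representation of $(S,u)$, and a diagonal \emph{weight} $w$, namely $\omega$ and $N$ respectively. On $\hb$ we suppress $\pi_s$ from the notation. In both cases $u^*wu=w-1$. The same applies to finite direct sums of copies of these spaces. For a bounded operator $T$ between two such spaces, let $T_{z,z'}$ be the matrix $e^{zw}Te^{z'w}$.

\begin{definition}
The operator $T$ is \emph{tame} if $T_{s,-s}$ is bounded for all real $s$ with $|s|<s_0$. It is \emph{small} if it is compact and $T_{s,s'}$ is bounded whenever $|s|,|s'|<s_0$ and $s+s'\le\log\lambda$. It is \emph{admissible} if it is tame, $Tu=uT$, and $Ta-aT$ is small for all $a\in\cS$.
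\end{definition}

\begin{lemma}\label{calculus}
\begin{enumerate}
\item Sums, products and adjoints of tame operators are tame. Small operators are closed under sums, adjoints and multiplication on either side by tame operators.
\item If $T$ is tame, then $z\mapsto T_{z,-z}$ is norm analytic for $|\mathrm{Re}\,z|<s_0$, and $[w,T]$ is tame. If $T$ is small, then $[w,T]$ is small and $Tw$ extends to a compact operator.
\item Every $a\in\cS$ is tame, and $[w,a]$ is small.
\item Admissible operators are closed under sums, products, adjoints and $T\mapsto[w,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $(T'TT'')_{s,s'}=T'_{s,-s}T_{s,s'}T''_{-s',s'}$.

For (2), the three lines theorem, applied to finitely supported vectors, shows that $T_{z,-z}$ is locally bounded and hence analytic. Its derivative is $[w,T]_{z,-z}$. If $T$ is small, apply the same argument to $T_{s+z,s'-z}$ for $z$ near $0$. The derivative $[w,T]$ is compact because $T_{z,-z}$ is compact for imaginary $z$. Finally, $Te^{\pm\ep w}$ are bounded for small $\ep>0$, so $Tw$ is the norm limit of the compact operators $Tw1_{[-R,R]}(w)$.

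For (3), the unitary $u$ is tame, so by (1) it is enough to treat basic $a$. On $\hb$ we have $[N,a]=0$. On $\h$, the function $\omega$ is bounded below on the domain of the holonomy, and the claim follows from parts (2) and (3) of Lemma \ref{omega}.

Part (4) follows from the Leibniz rule and the identity $[[w,T],a]=[w,[T,a]]-[T,[w,a]]$.
\end{proof}

Note that, by the Leibniz rule, the last condition in the definition of admissibility need only be checked for basic $a$. We now construct the map that folds $\hb$ onto $\h$.

\begin{lemma}\label{fold}
For each $R$ there are $m\ge1$ and an admissible contraction $J:\hb\to\h\otimes\C^m$ such that $J^*J\delta_{x,n}=\delta_{x,n}$ whenever $\omega(x)-n\le R$. Its components have the form $J_i\delta_{x,n}=\alpha^{-n}(b_i)\delta_x$, where $b_i\in\cU$ is basic and the range of its holonomy is relatively compact in $X^s(P)\setminus P$.
\end{lemma}

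\begin{proof}
Every point of $X^s(P)$ is unstably equivalent to a point of $X^s(P)\setminus P$. Only the points of $P$ are in question, and these have nontrivial homoclinic points because $X$ is infinite and irreducible. So the compact set $\{\omega\le R\}$ is covered by the domains of unstable holonomies $h^u_1,\dots,h^u_m$ whose ranges $O_i$ are relatively compact in $X^s(P)\setminus P$. We may assume that $\omega$ varies by less than $1$ on each $O_i$. Choose real Lipschitz functions $f_i$, compactly supported in these domains, with $\sum f_i^2\le1$ and with equality on $\{\omega\le R\}$. Let $b_i$ be given by $(h^u_i,f_i)$, and define
\[ J_i\delta_{x,n}=\alpha^{-n}(b_i)\delta_x=f_i(\varphi^nx)\,\delta_{\varphi^{-n}h^u_i\varphi^n(x)}. \]
At the point on the right, the value of $\omega$ lies in $n+\omega(O_i)$. These sets are disjoint for different $n$, so different basis vectors have orthogonal images. Hence $J_i$ is bounded and tame, and $J^*J\delta_{x,n}=\sum_if_i(\varphi^nx)^2\delta_{x,n}$. Since $\omega(\varphi^nx)=\omega(x)-n$, this proves the claim about $J^*J$.

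The formula also shows that $J_iu=uJ_i$. For basic $a$, the restriction of $J_ia-aJ_i$ to the $n$th copy of $\h$ is $[\alpha^{-n}(b_i),a]$. The range of this commutator lies in the span of the $\delta_x$ with $|\omega(x)-n|\le C$, and these subspaces have bounded overlap as $n$ varies. By Lemma \ref{commute}, $J_ia-aJ_i$ is small.
\end{proof}

\begin{proposition}\label{sign}
Every class in $K^*(R^s)$ is represented by a Fredholm module $(\h\otimes\C^k,F)$ in which $F$ is an admissible symmetry. For even classes, $\C^k$ is graded and $F$ is odd.
\end{proposition}

\begin{proof}
By Theorem \ref{duality} and Proposition \ref{strip}, the class is represented by $\overline F=\pi_u(\sgn b)$, where $b$ is a cycle and $\gamma_s(b)$ has no imaginary spectrum for $|s|\le s_0$.

We first show that $\overline F$ is admissible. The operator $\pi_u(u)$ is admissible, and so is $\pi_u(b')$ for basic $b'\in\cU$, by Lemma \ref{commute}. Hence $T=\pi_u(b)$ is admissible. The union of the spectra of the operators $T_{z,-z}=\pi_u(\gamma_z(b))$, for $|\mathrm{Re}\,z|\le s_0$, lies in a compact set disjoint from the imaginary axis. Surround it by two contours, one in each open half-plane. For $\zeta$ on these contours, $(\zeta-T_{z,-z})^{-1}$ is analytic in $z$ and equals $((\zeta-T)^{-1})_{z,-z}$ for imaginary $z$. By analytic continuation of matrix entries, the two agree throughout the strip. So $(\zeta-T)^{-1}$ is tame, and
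\[ [(\zeta-T)^{-1},a]=(\zeta-T)^{-1}[T,a](\zeta-T)^{-1} \]
is small, with bounds that are uniform in $\zeta$. Cauchy's formula now shows that $\overline F$ is admissible.

The coefficients of $b-b_\infty$ are compactly supported. So there is $R$ such that $T=b_\infty$ on the vectors $\delta_{x,n}\otimes v$ with $\omega(x)-n>R$. These vectors span a reducing subspace, on which $E=\overline F-b_\infty$ vanishes. Take $J$ from Lemma \ref{fold}, tensored with the identity matrix so that it intertwines the scalar matrices $b_\infty$. Then $J^*JE=E=EJ^*J$. It follows that
\begin{equation}\label{F}
F=b_\infty+J(\overline F-b_\infty)J^*
\end{equation}
is a symmetry on a finite sum of copies of $\h$. It is admissible by Lemma \ref{calculus}, and it is odd if $b$ is odd.

To identify its class, consider the unitaries
\[ \Omega_t=\begin{pmatrix}(1-t^2J^*J)^{1/2}&-tJ^*\\tJ&(1-t^2JJ^*)^{1/2}\end{pmatrix},\qquad0\le t\le1. \]
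They commute with $b_\infty$, and with $R^s$ modulo compact operators. We have $\Omega_0=1$. Since $(1-J^*J)^{1/2}E=0$, we also have $\Omega_1(\overline F\oplus b_\infty)\Omega_1^*=b_\infty\oplus F$. So these two Fredholm modules are operator homotopic. The summands given by $b_\infty$ are degenerate, so $F$ and $\overline F$ have the same class.
\end{proof}

Given such an $F$, define
\[ V=\tfrac12F[\omega,F],\qquad L=\omega+V=\tfrac12(\omega+F\omega F). \]
By Lemma \ref{calculus}, $V$ is admissible and $F$ preserves $\dom\omega$. The operator $L$ is self-adjoint on $\dom\omega$, commutes with $F$, and is even in the graded case. Moreover
\begin{equation}\label{L}
u^*Lu=L-1,\qquad[L,a]\text{ is small for all }a\in\cS.
\end{equation}

\begin{lemma}\label{compare}
\begin{enumerate}
\item For $|s|<s_0$ there are bounded invertible operators $G_s$, norm continuous in $s$, with $e^{sL}=G_se^{s\omega}=e^{s\omega}G_s^*$.
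\item For $a\in\cS$ and $\ent<t<2s_0$ we have $\tr(a^*e^{-tL}a)<\infty$.
\item If $\psi$ is a bounded Borel function tending to $0$ at $+\infty$, then $\psi(L)y$ and $y\psi(L)$ are compact for all $y\in R^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_z$ be the solution of $G_z'=G_zV_{z,-z}$ with $G_0=1$ on the strip $|\mathrm{Re}\,z|<s_0$. It is given by a norm convergent Dyson series and is invertible. For imaginary $z$ we have $G_z=e^{zL}e^{-z\omega}$. If $\xi$ is finitely supported, then $G_ze^{z\omega}\xi$ continues $e^{zL}\xi$ analytically from the imaginary axis to the strip. Hence $\xi\in\dom e^{sL}$ and $e^{sL}\xi=G_se^{s\omega}\xi$. Taking closures gives $e^{sL}\supset G_se^{s\omega}$. The same argument, applied to vectors with compact spectral support for $L$, gives $e^{s\omega}\supset G_s^{-1}e^{sL}$. So equality holds, and taking adjoints completes (1).

By (1), $\|e^{-tL/2}a\|_2\le\|G_{-t/2}\|\,\|e^{-t\omega/2}a\|_2$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The right side is finite by Lemma \ref{omega}(2). This proves (2). In particular $1_{(-\infty,R]}(L)au^j$ is compact for every $R$, and (3) follows by approximation and taking adjoints.
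\end{proof}

\subsection{A $\theta$-Summable Spectral Triple in Every Class}

\begin{theorem}\label{theta}
Let $(X,d,\varphi)$ be an infinite irreducible Smale space, let $\xi\in K^*(R^s)$, and let $F$ and $L$ be constructed from $\xi$ as above. Then $D=FL$ defines a spectral triple on $\cS\alg\Z$ that represents $\xi$. The commutator $[D,a]$ is compact for $a\in\cS$, we have $\|[D,u]\|=1$, and
\[ \beta(D)=\ent. \]
Consequently $\ent$ is the minimum of the heat exponent over all spectral triples in the class $\xi$ that satisfy the hypotheses of Theorem \ref{lower}(2).
\end{theorem}

\begin{proof}
Since $F$ is a symmetry commuting with $L$, the operator $D$ is self-adjoint on $\dom\omega$, with $|D|=|L|$. This domain is preserved by $\cS$ and by $u^{\pm1}$. For $a\in\cS$,
\[ [D,a]=[F,a]L+F[L,a] \]
is compact by \eqref{L} and Lemma \ref{calculus}(2). Also $[D,u]=F[L,u]=-Fu$.

By Lemma \ref{compare}(3), $y(1+D^2)^{-1}$ is compact for $y\in R^s$. So is
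\[ y\bigl(D(1+D^2)^{-1/2}-F\bigr)=y\bigl(L(1+L^2)^{-1/2}-1\bigr)F. \]
Thus $D$ defines a spectral triple in the class of $F$, which is $\xi$. Since $e^{-t|D|}\le e^{-tL}$, Lemma \ref{compare}(2) gives $\beta(D)\le\ent$. Theorem \ref{lower}(2) gives the reverse inequality and the last statement.
\end{proof}

\subsection{A $p$-Summable Spectral Triple in Every Class}

\begin{theorem}\label{finite}
In the setting of Theorem \ref{theta}, the operator $\D=F\lambda^L$ defines a $\lambda$-twisted spectral triple on $\cS\alg\Z$ that represents $\xi$. It satisfies $\D u=\lambda^{-1}u\D$, and
\[ \dim(\D)=\frac{\ent}{\log\lambda}. \]
This is the least dimension of any $\lambda$-twisted spectral triple on $R^s$.
\end{theorem}

\begin{proof}
The operator $\D$ is self-adjoint, with sign $F$ and absolute value $\lambda^L$. By Lemma \ref{compare}(1) its domain is $\dom\lambda^\omega$, which is preserved by all tame operators. The relation with $u$ follows from \eqref{L}.

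If $T$ is small, then $\lambda^{sL}T\lambda^{(1-s)L}$ is bounded uniformly for $0\le s\le1$, by Lemma \ref{compare}(1) and the three lines theorem. Let $a\in\cS$. As forms on the vectors with compact spectral support for $L$, we have
\[ [\D,a]=[F,a]\lambda^L+F[\lambda^L,a],\qquad[\lambda^L,a]=\log\lambda\int_0^1\lambda^{sL}[L,a]\lambda^{(1-s)L}\,ds. \]
Both $[F,a]$ and $[L,a]$ are small, and these vectors form a core for $\D$. Hence $[\D,a]$ is bounded, and so is
\[ \D au^j-\lambda^{-j}au^j\D=[\D,a]u^j. \]

By Lemma \ref{compare}(3), both $y(1+\D^2)^{-1}$ and $y(\D(1+\D^2)^{-1/2}-F)$ are compact for $y\in R^s$. So we have a twisted spectral triple representing $\xi$. Since $(1+\D^2)^{-p/2}\le\lambda^{-pL}$, Lemma \ref{compare}(2) gives $\dim(\D)\le\ent/\log\lambda$. The reverse inequality and the last statement are Theorem \ref{lower}(1).
\end{proof}

The choice $k=1$, $F=1$ gives back the operators $\omega$ and $\lambda^\omega$ of \cite{Whi}.

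\subsection{The Noncommutative Integral}

Assume now that $X$ is mixing. Bowen's measure of maximal entropy is locally the product of measures on the stable and unstable sets. These give Radon measures $\mu^s$ on $X^s(P)$ and $\mu^u$ on $X^u(Q)$, of full support. We use the equidistribution theorem of Killough and Putnam \cite{KP} in the following form: for $f\in C_c(X^u(Q))$ and $g\in C_c(X^s(P))$,
\begin{equation}\label{equi}
\lim_{n\to\infty}e^{-\ent n}\sum_{x\in X^h}f(x)g(\varphi^nx)=\int f\,d\mu^u\int g\,d\mu^s.
\end{equation}
Regarding elements of $\cS$ as functions on the stable groupoid, define
\[ \tau\Bigl(\sum_ja_ju^j\Bigr)=\int a_0(x,x)\,d\mu^u(x). \]
This is the trace on $S$ associated with Bowen's measure \cite{Put}, extended to a KMS weight for the gauge action on $R^s$.

\begin{theorem}\label{bowen}
Let $X$ be mixing, let $\D$ be as in Theorem \ref{finite}, and put $p_0=\ent/\log\lambda$. There is $\kappa>0$ such that, for all $y\in\cS\alg\Z$, the operator $y|\D|^{-p}$ extends to a trace class operator for $p$ slightly larger than $p_0$, and
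\[ \lim_{p\downarrow p_0}(p-p_0)\tr(y|\D|^{-p})=\kappa\,\tau(y). \]
\end{theorem}

\begin{proof}
Put $t=p\log\lambda\in(\ent,s_0)$, so that $y|\D|^{-p}=ye^{-tL}=ye^{-t\omega}G_{-t}^*$. By \eqref{equi} we have $n_K(R)\le Ce^{\ent R}$. Hence, as $t\downarrow\ent$, both $ye^{-t\omega}$ and $ye^{-tL}$ have bounded operator norm, and have trace norm at most $C/(t-\ent)$.

We first locate $G_{-t}^*$ in a convenient algebra. Consider the operators $\sum_{n\in\Z}\alpha^{-n}(b)$ on $\h$, where $b\in C_c(G^u)$ and the source and range of the support of $b$ avoid $P$. The sums converge strongly. These operators form a unital $*$-algebra that is invariant under conjugation by $e^{ir\omega}$ for $r\in\R$. Let $\cB$ be its closure. For $b'\in C_c(G^u)$, the components of $J$ satisfy
\[ J_i\pi_u(b'u^j)J_l^*=\sum_n\alpha^{-n}\bigl(\alpha^{-j}(b_ib')b_l^*\bigr). \]
So $F\in M_k(\cB)$ by \eqref{F}. Then $F_{z,-z}\in M_k(\cB)$ for imaginary $z$, and by analyticity for all $z$ in the strip. It follows that $V_{z,-z}$ and $G_z$ lie in $M_k(\cB)$.

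Let $a\in\cS$. We claim that there is a bounded functional $\nu$ on $\cB$, independent of $a$, with
\begin{equation}\label{factor}
\lim_{t\downarrow\ent}(t-\ent)\tr(ae^{-t\omega}T)=\tau(a)\nu(T)\qquad(T\in\cB).
\end{equation}
By linearity and the trace norm bound, we may assume that $T=\sum_n\alpha^{-n}(b)$, and that $a$ and $b$ are each supported on the graph of a single holonomy. In the notation of Lemma \ref{commute}, only the fixed points of $h^sk_n$ contribute to $\tr(ae^{-t\omega}\alpha^{-n}(b))$. If $h^sk_nx=x$ and $n\ge j_1+j_2$, then \eqref{close} shows that the orbits of $x$ and $k_nx$ are $c$-close at all times. So $k_nx=x=h^sx$. For large $n$ we therefore have
\[ \tr\bigl(ae^{-t\omega}\alpha^{-n}(b)\bigr)=e^{-tn}\sum_{x\in X^h}a(x,x)\,e^{-t\omega(\varphi^nx)}\,b(\varphi^nx,\varphi^nx). \]
The terms with $n\ll0$ vanish, and $(t-\ent)\sum_{n\ge0}e^{(\ent-t)n}\to1$. So \eqref{equi} gives \eqref{factor}, with $\nu(T)=\int e^{-\ent\omega(z)}b(z,z)\,d\mu^s(z)$.

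Since $G_{-t}^*\to G^*_{-\ent}$ in norm, we conclude that $(t-\ent)\tr(ae^{-tL})\to\kappa'\tau(a)$ for some constant $\kappa'$. For nonzero $a\in\cS$, Lemma \ref{compare}(1) shows that $\|e^{-tL/2}a\|_2^2$ is at least a fixed positive multiple of $\|e^{-t\omega/2}a\|_2^2$. Applying \eqref{factor} to $aa^*$ and $T=1$, we get $\kappa'>0$.

Finally let $y=au^j$ with $j\ne0$, and choose $g\in\cS$ with $ga=a$. Put $r=\pi/j$, and write $\tilde a=e^{irL}ae^{-irL}$ and $\tilde g=e^{irL}ge^{-irL}$. By \eqref{L}, the operators $\tilde a-a$ and $\tilde g-g$ are compact and $e^{irL}u^je^{-irL}=-u^j$. Invariance of the trace under conjugation by $e^{irL}$, together with $\tilde a-a=(\tilde g-g)\tilde a+g(\tilde a-a)$, gives
\[ -2\tr(au^je^{-tL})=\tr\bigl((\tilde g-g)\cdot\tilde au^je^{-tL}\bigr)+\tr\bigl((\tilde a-a)u^j\cdot e^{-tL}g\bigr). \]
Each term pairs a fixed compact operator with a family that has bounded operator norm and trace norm at most $C/(t-\ent)$. Approximating the compact operators by operators of finite rank shows that both terms are $o(1/(t-\ent))$. The theorem follows with $\kappa=\kappa'/\log\lambda$.
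\end{proof}

We close with a question that these results leave open. Theorem \ref{bowen} concerns only the leading singularity of the zeta functions, and it does not distinguish between $K$-homology classes. Can the index pairing of $\D$ be expressed by residues at lower singularities? Such a local index formula is sought in \cite{GG} for Cuntz--Krieger algebras, and Theorem \ref{finite} makes it possible to ask for one in every class of every Ruelle algebra.

\end{document}
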